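\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Spectral rigidity for Liouville metrics]{Spectral rigidity for the Beltrami-Laplace operators of Liouville metrics on the sphere and on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth Liouville metric on the 2-sphere is determined, among Liouville metrics, by its Laplace eigenvalues labelled by their quantum numbers. Hence it has no nontrivial isospectral deformation in this class. We also prove a version for the torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian surface. A metric which is projectively equivalent and not proportional to $g$ gives a quadratic integral of the geodesic flow \cite{MT1998} and a second order operator $\widehat K$ commuting with $\Delta_g$ \cite{MT}. By \cite{Ma}, such commuting operators exist in all dimensions and signatures. The metrics on the sphere and on the torus with a quadratic integral were classified in \cite{Kol,Kiy}, see also \cite{BMF}. Apart from the spheres of revolution, and up to finite coverings of the torus, they are the \emph{Liouville metrics}
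\begin{equation}\label{eq:g}
g=\bigl(f(x)+h(y)\bigr)(dx^2+dy^2).
\end{equation}
On the torus $\R/a\Z\times\R/b\Z$, the functions $f,h$ are smooth and $f+h>0$. On the sphere, they are smooth functions on $\R$ with the following properties.
\begin{itemize}
\item[(S1)] $f$ is even, $2a$-periodic, zero on $a\Z$ and positive elsewhere; the same holds for $h$ and $b$.
\item[(S2)] For some formal series $\Phi(z)=cz+\dots$ with $c>0$, the Taylor series of $f$ at each point of $a\Z$ is $\Phi(x^2)$, and that of $h$ at each point of $b\Z$ is $-\Phi(-y^2)$.
\end{itemize}
Then \eqref{eq:g} defines a smooth metric on the quotient $S^2$ of $\R/2a\Z\times\R/2b\Z$ by $(x,y)\mapsto(-x,-y)$. The triaxial ellipsoid is the classical example.

The joint eigenfunctions of $\Delta_g$ and $\widehat K=(f+h)^{-1}(f\partial_y^2-h\partial_x^2)$ are products, so the eigenvalues of $\Delta_g$ have quantum numbers. Namely, let $\alpha_0(\lambda)\le\alpha_1(\lambda)\le\dots$ be the eigenvalues of $-\partial_x^2-\lambda f$ on $[0,a]$, and $\beta_0(\lambda)\le\beta_1(\lambda)\le\dots$ those of $-\partial_y^2-\lambda h$ on $[0,b]$. On the torus we use the periodic boundary condition (P). On the sphere we use either the Neumann condition (N) for both operators or the Dirichlet condition (D) for both. The eigenvalues of $-\Delta_g$, with multiplicities, are the solutions $\lambda_{mn}$ of the equations
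\begin{equation}\label{eq:label}
\alpha_m(\lambda_{mn})+\beta_n(\lambda_{mn})=0,\qquad m,n\ge0.
\end{equation}
We call the map $(m,n)\mapsto(\lambda^N_{mn},\lambda^D_{mn})$, respectively $(m,n)\mapsto\lambda^P_{mn}$, the \emph{marked spectrum}. On the sphere, $m$ and $n$ count the nodal lines in the two coordinate directions. The eigenvalues of $\widehat K$ are not part of these data.

This paper is about the inverse problem: {\it does the marked spectrum determine the metric? In particular, can one deform a Liouville metric and keep its spectrum?} A family of Liouville metrics will be called continuous if $a,b,f,h$ depend continuously on $t\in[0,1]$, in the $C^\infty$ topology.

\begin{thm}\label{thm:sphere}
Two Liouville metrics on $S^2$ with the same marked spectrum are isometric. In particular, if all metrics of a continuous family of Liouville metrics on $S^2$ have the same (unmarked) Laplace spectrum, then they are isometric.
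\end{thm}

\begin{thm}\label{thm:torus}
Suppose two Liouville metrics on the torus have the same marked spectrum. Then, after a rescaling of the coordinates and a change $(f,h)\mapsto(f+c,h-c)$, the operators $-\partial_x^2-\lambda f$ of the two metrics are isospectral for every $\lambda\in\mathbb C$, and so are the operators $-\partial_y^2-\lambda h$.

If all metrics of a continuous family of Liouville metrics on the torus have the same (unmarked) Laplace spectrum, and $f,h$ have at most countably many critical values for $t=0$, then these metrics are isometric.
\end{thm}

Note that Theorem \ref{thm:sphere} needs no analyticity, symmetry, convexity or genericity, and no assumption on the lengths of closed geodesics.

For spheres of revolution, uniqueness results were obtained by Br\"uning and Heintze \cite{BH} under a mirror symmetry, and by Zelditch \cite{Z} for generic analytic metrics with one equator. Rigidity of Liouville billiard tables was studied by Popov and Topalov \cite{PT}. The closest work is that of Henheik, Kaloshin, Li and Vig \cite{HKLV}, on conformal deformations of generic Liouville tori. They show that an isospectral deformation is trivial if it is affine in the parameter, and that it only rearranges $f$ and $h$ if it is analytic with trigonometric polynomials as Taylor coefficients. Unlike ours, their deformations are not assumed to be Liouville. Rearrangements preserve the length data used there, and whether they can preserve the Laplace spectrum was left open, even for the ``two rivers'' example of \cite{HKLV}, in which one bump of $f$ moves relative to another. Theorem \ref{thm:torus} excludes such deformations under its mild hypothesis.

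The asymptotic invariants behind most inverse results are not sufficient for Theorem \ref{thm:sphere}. Already in dimension one, they determine a smooth potential well only under an extra condition \cite{CdV2,GW}, and different wells can have the same spectrum modulo $O(\hbar^\infty)$ \cite{GH}. Our main tool is an exact trace formula, a relative of the Euler--Jacobi formula for the intersection of two plane curves. It involves the product of the spectral shift functions of the two separated equations. For metrics with the same marked spectrum this product has a sign, so it must vanish, and this gives the eigenvalues of $\widehat K$. The trace formula and the other ingredients are collected in \S\ref{preliminary}.

All metrics in the paper are Riemannian and $C^\infty$. Objects belonging to the second metric carry a tilde, and $c,C$ in estimates are positive constants.

\section{Facts about the separated equations used in the proof}\label{preliminary}

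\subsection{Separation of variables and characteristic functions.}
The rescaling of the coordinates,
$$(a,b,f,h)\mapsto\bigl(ra,\,rb,\,r^{-2}f(\cdot/r),\,r^{-2}h(\cdot/r)\bigr),$$
changes neither the metric nor the marked spectrum. On the sphere we always use it to make $\Phi(z)=z+\dots$. On the torus we assume in this section that $f,h>0$, which is achieved by $(f,h)\mapsto(f+c,h-c)$.

The equation $-\Delta_g u=\lambda u$ reads $(-\partial_x^2-\lambda f)u+(-\partial_y^2-\lambda h)u=0$. On the sphere, the functions which are even or odd under $x\mapsto-x$ correspond to the Neumann or Dirichlet problem on $[0,a]\times[0,b]$; the four branch points have zero capacity and play no role. This gives \eqref{eq:label}. By Rellich's theorem \cite{Kato}, for real $\lambda$ the eigenvalues can be arranged into real analytic branches $\alpha(\lambda),\beta(\lambda)$. They satisfy $\alpha'=-\langle f\rangle<0$ and $\beta'=-\langle h\rangle<0$, where the brackets denote the mean value in the corresponding normalized eigenfunction. So \eqref{eq:label} has exactly one solution $\lambda_{mn}\ge0$, which depends continuously on $a,b,f,h$. The corresponding eigenvalue of $\widehat K$ is
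$$\mu_{mn}=\alpha_m(\lambda_{mn})=-\beta_n(\lambda_{mn}).$$
We will use the counting functions
$$N_f(\lambda,\mu)=\#\{m:\alpha_m(\lambda)<\mu\},\qquad N_h(\lambda,\mu)=\#\{n:\beta_n(\lambda)<-\mu\}.$$

Let $u_1,u_2$ solve $-u''=(\lambda f+\mu)u$ with the initial data $(1,0)$ and $(0,1)$ at $x=0$. The \emph{characteristic functions}
$$F^N=u_1'(a),\qquad F^D=u_2(a),\qquad F^P=u_1(a)+u_2'(a)-2$$
are entire in $(\lambda,\mu)$, and their zeros in $\mu$ are the eigenvalues, with algebraic multiplicities. For fixed $\lambda$, we have $F(\lambda,-k^2)/F(0,-k^2)\to1$ as $\Re k\to+\infty$, uniformly in $\Im k$. If $a=\tilde a$, then $\tilde F/F$ is the perturbation determinant of the two operators. For real $\lambda$ it equals $\prod_m(\tilde\alpha_m-\mu)/(\alpha_m-\mu)$.

\subsection{Semiclassical asymptotics.}
Put $A=\max f$, $B=\max h$ and
$$I(\tau)=\int_0^a\sqrt{f+\tau}\,dx,\qquad J(\tau)=\int_0^b\sqrt{h-\tau}\,dy.$$
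These functions are holomorphic for $\Im\tau>0$, and we extend them to $\R$ by continuity. For real $\tau$, the Weyl law says that
\begin{equation}\label{eq:weyl}
N_f(k^2,k^2\tau)=\tfrac k\pi\Re I(\tau)+o(k),\qquad N_h(k^2,k^2\tau)=\tfrac k\pi\Re J(\tau)+o(k).
\end{equation}
On $[-A,B]$ the function $\Re I$ increases strictly from $0$, and $\Re J$ decreases strictly to $0$. Write $k=\sqrt{\lambda_{mn}}$ and $\tau_{mn}=\mu_{mn}/\lambda_{mn}\in[-A,B]$. By \eqref{eq:weyl}, if $m+n\to\infty$ and $m:n\to\Re I(\tau):\Re J(\tau)$ with $\tau\in[-A,B]$, then
\begin{equation}\label{eq:limit}
\tau_{mn}\to\tau,\qquad \pi m/k\to\Re I(\tau),\qquad \pi n/k\to\Re J(\tau).
\end{equation}

On the sphere we need more precise information near the separatrix $\tau=0$. Let $\delta>0$ be smaller than all nonzero critical values of $f$ and $h$. On $(0,\delta)$, the image of $dx$ under $f$ has density $s^{-1/2}\omega(s)$, where $\omega$ is smooth up to $0$ and $\omega(0)=1$. Expanding $\omega$ by Taylor's formula and using $\int_0^\infty s^{-1/2}(s+\tau)^{-3/2}ds=2/\tau$, we get $I''=-1/(2\tau)+O(\log(1/|\tau|))$. The same applies to $J$. Thus, for $\Im\tau\ge0$ and some real $p_I,p_J$,
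\begin{equation}\label{eq:log}
\begin{aligned}
I(\tau)&=I(0)-\tfrac12\tau\log\tau+p_I\tau+O\bigl(|\tau|^2\log(1/|\tau|)\bigr),\\
J(\tau)&=J(0)+\tfrac12\tau\log(-\tau)+p_J\tau+O\bigl(|\tau|^2\log(1/|\tau|)\bigr).
\end{aligned}
\end{equation}
For $0<|\tau|<\delta$, consider also the Hadamard finite parts
$$I_2(\tau)=\Re\int_0^a f'^2(f+\tau+i0)^{-5/2}dx,\qquad J_2(\tau)=\Re\int_0^b h'^2(h-\tau-i0)^{-5/2}dy.$$
They grow at most like a power of $1/|\tau|$ as $\tau\to0$.

\begin{thm}[Standard, see e.g. \cite{Olver,CdV1,DS}]\label{thm:BS}
For a Liouville metric on $S^2$ the following holds as $k=(\lambda^N_{mn})^{1/2}\to\infty$, uniformly for $\tau=\tau^N_{mn}$ in compact subsets of the indicated ranges.
\begin{itemize}
\item[(A)] Let $0<|\tau|<\delta$, and put $\epsilon=0$ for $\tau>0$ and $\epsilon=\frac12$ for $\tau<0$. Then
$$k\Re I(\tau)-\frac{I_2(\tau)}{32k}=\pi(m+\epsilon)+O(k^{-2}),\qquad k\Re J(\tau)-\frac{J_2(\tau)}{32k}=\pi\bigl(n+\tfrac12-\epsilon\bigr)+O(k^{-2}).$$
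\item[(B)] We have $\lambda^D_{mn}=\lambda^N_{m+1,n}+O(k^{-\infty})$ for $0<\tau<B$, and $\lambda^D_{mn}=\lambda^N_{m,n+1}+O(k^{-\infty})$ for $-A<\tau<0$.
\end{itemize}
\end{thm}

Part (A) is the second order Bohr--Sommerfeld rule: one of the equations has no turning points, and the other has a single well with two simple turning points. Let us explain (B) for $\tau>0$. The first equation has no turning points, and $f$ is even about both end points, so the WKB conditions for $\alpha^D_m$ and $\alpha^N_{m+1}$ agree to all orders. For the second equation both end points are classically forbidden. Hence $\beta^D_n-\beta^N_n$ is exponentially small by the Agmon estimate and the min-max principle, for any number of wells. Finally, $-\beta_n'=\langle h\rangle\ge-\beta_n/\lambda$ is bounded away from zero, so the root of \eqref{eq:label} moves by $O(k^{-\infty})$.

\subsection{If the quantization rule is flat at the separatrix, then the curvature is constant.}
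On the sphere, put $v=\Re I+\Re J$ and $w=I_2+J_2$. The sum of the two rules in Theorem \ref{thm:BS}(A) is
\begin{equation}\label{eq:sum}
k\,v(\tau)-\frac{w(\tau)}{32k}=\pi\bigl(m+n+\tfrac12\bigr)+O(k^{-2}).
\end{equation}

\begin{thm}\label{thm:flat}
The functions $v$ and $w$ extend smoothly across $\tau=0$. If the derivatives of $v$ of orders $1,\dots,4$ vanish at $0$, then $w''(0)\ge0$, and equality implies that $g$ has constant curvature.
\end{thm}

\begin{proof}
Join the intervals $[0,a]$ and $[0,b]$ at their ends to a circle. Parameterize it by the arc length $r$, so that $dr=\sqrt f\,dx$ and $dr=\sqrt h\,dy$ on the two parts. Let $s$ be the function equal to $f$ on the first part and to $-h$ on the second. Near a junction use the coordinate $z$ equal to $x^2$ on one side and to $-y^2$ on the other. By (S2), on both sides $s$ and $|dr/dz|$ have the Taylor series $\Phi(z)$ and $\frac12\sqrt{\Phi(z)/z}$. So $s(r)$ is smooth and has exactly two zeros. They are simple, and at both of them $|\dot s|=|ds/dr|$ has the same Taylor series as a function of $s$. Looking at the two parts separately, we see that
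$$v(\tau)=\Re\oint(s+i0)^{-1/2}(s+\tau+i0)^{1/2}dr,\qquad w(\tau)=\Re\oint\dot s^2(s+i0)^{1/2}(s+\tau+i0)^{-5/2}dr.$$
Near the zeros, take $s$ as the variable of integration. Then we pair a smooth density with the boundary value of a function holomorphic in $\Im s>0$, and each $\tau$-derivative of this function is bounded by a power of $1/\Im s$. By \cite[Theorem 3.1.11]{H}, the result is smooth in $\tau$ and can be differentiated under the integral. Our assumption and the number $w''(0)$ take the form
\begin{equation}\label{eq:moments}
\Re\oint(s+i0)^{-j}dr=0\quad(j=1,\dots,4),\qquad w''(0)=\tfrac{35}4\Re\oint\dot s^2(s+i0)^{-4}dr.
\end{equation}

Let $Q(s)=\sqrt{(A-s)(B+s)}$, and choose $\ell(s)=c_0+c_1s$ such that $|\dot s|-\ell Q=O(s^2)$ at the zeros of $s$. The function $\ell Qs^{-4}$ extends holomorphically to the upper half-plane, is $O(|s|^{-2})$ at infinity, and is imaginary on $\R\setminus[-B,A]$. By Cauchy's theorem,
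\begin{equation}\label{eq:Q}
\Re\int_{-B}^A\ell Q\,(s+i0)^{-4}ds=0.
\end{equation}
Choose a point of minimum and a point of maximum of $s$. Let $\varepsilon=1$ on the oriented arc from the first to the second, and $\varepsilon=-1$ on the other arc. Each arc contains one zero of $s$, so $\varepsilon\dot s=|\dot s|$ near the zeros. Hence the integral on the left below converges, and
$$\oint\frac{(\varepsilon\dot s-\ell Q)^2}{s^4}\,dr=\tfrac4{35}\,w''(0)-c_1^2\oint dr.$$
Indeed, the mixed term vanishes on each arc by \eqref{eq:Q}, and $\ell^2Q^2=-c_1^2s^4+\dots$ is a polynomial, to which \eqref{eq:moments} applies.

Thus $w''(0)\ge0$, and equality gives $\dot s^2=c_0^2Q^2$. This means that $f'^2=\Pi(f)$ and $h'^2=-\Pi(-h)$ for the cubic $\Pi(s)=c_0^2s(A-s)(B+s)$. The roots of $\Pi$ are simple and $f,h$ are smooth and nonconstant, so $f''=\frac12\Pi'(f)$ and $h''=\frac12\Pi'(-h)$ everywhere. The curvature is therefore
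$$\frac{f'^2+h'^2-(f+h)(f''+h'')}{2(f+h)^3}=\frac{c_0^2}4.\qedhere$$
\end{proof}

\subsection{A trace formula for the product of two spectral shift functions.}
Consider two Liouville metrics on the same surface and fix one of the boundary conditions. Put
$$E(\lambda)=\int_\R(N_f-N_{\tilde f})(N_h-N_{\tilde h})\,d\mu.$$
Two functions are \emph{equimeasurable} if they push the Lebesgue measure forward to the same measure.

\begin{thm}\label{thm:trace}
Suppose that $a=\tilde a$, $b=\tilde b$, that $f$ is equimeasurable with $\tilde f$, and $h$ with $\tilde h$. If $E\le0$ on $(0,\infty)$, then $E=0$ almost everywhere on $(0,\infty)$.
\end{thm}

\begin{proof}
For large $\Lambda>0$, put $\theta_f(t)=\sum_m\bigl(e^{-t\alpha_m(-\Lambda)}-e^{-t\tilde\alpha_m(-\Lambda)}\bigr)$, and define $\theta_h$ similarly. We will prove the estimate
\begin{equation}\label{eq:L2}
\int_0^\infty\bigl(\theta_f^2+\theta_h^2\bigr)\frac{dt}{t^2}=O\bigl(\sqrt\Lambda\,\log^2\Lambda\bigr)
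\end{equation}
and the trace formula
\begin{equation}\label{eq:trace}
\int_0^\infty\theta_f\theta_h\,\frac{dt}{t^2}=\Lambda^2\int_0^\infty\frac{E(\lambda)\,d\lambda}{\lambda^2(\lambda+\Lambda)}.
\end{equation}
Dividing \eqref{eq:trace} by $\Lambda$ and letting $\Lambda\to\infty$, we then get $\int_0^\infty E\lambda^{-2}d\lambda=0$ by monotone convergence, which proves the theorem.

We start with \eqref{eq:L2}, and write $\alpha_m$ for $\alpha_m(-\Lambda)$. We have $f\ge c\operatorname{dist}(x,\{0,a\})^2$ and $f'^2\le Cf$. Comparison with the harmonic oscillator and with $-\partial_x^2$ gives $\alpha_m\ge c\bigl((m+1)\sqrt\Lambda+m^2\bigr)$. Also $|\alpha_m-\tilde\alpha_m|\le C\Lambda$. So $\theta_f/t$ is integrable, and its Fourier transform
$$\psi(\eta)=\int_0^\infty e^{-it\eta}\theta_f\,\frac{dt}t=\sum_m\log\frac{\tilde\alpha_m+i\eta}{\alpha_m+i\eta}$$
is the logarithm of $(\tilde F/F)(-\Lambda,-i\eta)$ which vanishes at infinity. It satisfies
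\begin{equation}\label{eq:psiprime}
|\psi'|\le\sum_m\bigl(\alpha_m^{-1}+\tilde\alpha_m^{-1}\bigr)\le C\Lambda^{-1/2}\log\Lambda.
\end{equation}

Let $\eta\ge C_0\sqrt\Lambda$ with $C_0$ large, and $q=\Lambda f+i\eta$. Since $\Re\sqrt q\ge c\sqrt\eta$, the Liouville--Green approximation \cite[Chapter 6]{Olver} applies to $u''=qu$. Its relative error, for the solutions and their derivatives, is of order
$$\int_0^a\bigl|q^{-1/4}(q^{-1/4})''\bigr|\,dx\le C\Lambda\int_0^a|q|^{-3/2}dx\le C\sqrt\Lambda/\eta.$$
On the sphere, $q=i\eta$ and $q'=0$ at both end points. We obtain
$$F(-\Lambda,-i\eta)=d(\eta)\,e^{\sqrt\Lambda\,I(i\eta/\Lambda)}\bigl(1+O(\sqrt\Lambda/\eta)\bigr),$$
where $d=\frac12(i\eta)^{1/2}$, $\frac12(i\eta)^{-1/2}$, $1$ in the cases N, D, P. By equimeasurability $I=\tilde I$, so $|\psi|\le C\sqrt\Lambda/|\eta|$ for $|\eta|\ge C_0\sqrt\Lambda$. For the remaining $\eta$, \eqref{eq:psiprime} gives $|\psi|\le C\log\Lambda$. Now \eqref{eq:L2} follows from Plancherel's theorem.

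To prove \eqref{eq:trace}, let $H=-\partial_x^2-\partial_y^2$ on $[0,a]\times[0,b]$ with our boundary condition. We write $\sum^\pm$ for the sum over the four functions $\rho=f+h,\ \tilde f+\tilde h,\ f+\tilde h,\ \tilde f+h$ with the signs $+,+,-,-$. For $\lambda,z>0$ put
$$\nu(\lambda,z)={\sum}^\pm\,\#\{\text{eigenvalues of $H-\lambda\rho$ smaller than $-z$}\}.$$
This function has three properties.
\begin{enumerate}[(i)]
\item It vanishes for $z>C_1\lambda$, and $\int_0^\infty\nu\,dz=E(\lambda)$. Indeed, the set $\{\mu:\alpha_m<\mu<-\beta_n\}$ has the same length as $\{z>0:\alpha_m+\beta_n<-z\}$.
\item $\sup_z|\nu|=o(\lambda)$ as $\lambda\to\infty$. Indeed, by the Weyl law each of the four terms equals $\frac1{4\pi}\iint(\lambda\rho-z)_+\,dx\,dy+o(\lambda)$, uniformly in $z$ by monotonicity. The four integrals are equal by equimeasurability.
\item $\int_0^\infty|\nu|\,dz=O(\lambda^2)$ as $\lambda\to0$. Indeed, in the case D there are no negative eigenvalues for small $\lambda$. Otherwise there is just one, equal to $-\lambda\bar\rho+O(\lambda^2)$, and the four averages $\bar\rho$ are equal.
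\end{enumerate}

Fix $z$, and let $1/\lambda_j$ be the eigenvalues of the Hilbert--Schmidt operator $(H+z)^{-1/2}\rho(H+z)^{-1/2}$. By the Birman--Schwinger principle, $\#\{j:\lambda_j<\lambda\}$ is the number of eigenvalues of $H-\lambda\rho$ below $-z$. We have
$$\sum_j\Bigl(\frac\Lambda{\lambda_j}-\log\Bigl(1+\frac\Lambda{\lambda_j}\Bigr)\Bigr)=\int_0^\infty e^{-tz}\Tr\bigl(e^{-t(H+\Lambda\rho)}-e^{-tH}+t\Lambda\rho\,e^{-tH}\bigr)\frac{dt}t,$$
because both sides vanish at $\Lambda=0$ and have the $\Lambda$-derivative $\Tr\bigl[\rho\bigl((H+z)^{-1}-(H+\Lambda\rho+z)^{-1}\bigr)\bigr]$. The $j$-th term on the left is $\int_{\lambda_j}^\infty\Lambda^2\lambda^{-2}(\lambda+\Lambda)^{-1}d\lambda$. We apply $\sum^\pm$ and use $\sum^\pm1=\sum^\pm\rho=0$. The result is
$$\Lambda^2\int_0^\infty\frac{\nu(\lambda,z)\,d\lambda}{\lambda^2(\lambda+\Lambda)}=\int_0^\infty e^{-tz}\theta_f\theta_h\,\frac{dt}t.$$
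Integrate this over $0<z<Z$; Fubini's theorem applies by (ii), (iii) and \eqref{eq:L2}. For $\lambda\le Z/C_1$, the integral of $\nu$ in $z$ is $E(\lambda)$. By (ii), the remaining $\lambda$ contribute $\Lambda^2Z\int_{Z/C_1}^\infty o(\lambda)\lambda^{-3}d\lambda$, which tends to $0$ as $Z\to\infty$. In the limit we obtain \eqref{eq:trace}.
\end{proof}

\subsection{The joint spectrum determines the characteristic functions.}
The joint spectrum is only a discrete subset of the curve $F=0$. Nevertheless it determines this curve.

\begin{thm}\label{thm:joint}
Fix one of the boundary conditions. Suppose that $a=\tilde a$, $\int_0^af\,dx=\int_0^a\tilde f\,dx$, and $(\lambda_{mn},\mu_{mn})=(\tilde\lambda_{mn},\tilde\mu_{mn})$ for all $m,n$. Then $F\equiv\tilde F$.
\end{thm}

\begin{proof}
For $\lambda\in\mathbb C\setminus[0,\infty)$, write $\lambda=-k^2$ with $\Re k>0$, and put $\varkappa=\Re k/|k|$. For any function $V\ge0$,
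\begin{equation}\label{eq:sector}
\Re\Bigl(\tfrac{|k|}k\bigl\langle(-\partial^2-\lambda V)u,u\bigr\rangle\Bigr)=\varkappa\,\bigl\langle(-\partial^2+|\lambda|V)u,u\bigr\rangle.
\end{equation}
In particular, every eigenvalue $\beta$ of $-\partial_y^2-\lambda h$ satisfies $\Re(\beta|k|/k)\ge\varkappa|\beta|>0$. With $f_r=f+r(\tilde f-f)\ge0$, put
$$\psi(\lambda,\beta)=\lambda\int_0^1\Tr\bigl[(f-\tilde f)(-\partial_x^2-\lambda f_r+\beta)^{-1}\bigr]dr.$$
This is a holomorphic logarithm of $(\tilde F/F)(\lambda,-\beta)$, both on the set $\Re(\beta/k)>0$ and on the set $\Re\beta>C|\lambda|+1$, where $\lambda\ge0$ is allowed. Consider the sum over all eigenvalues of $-\partial_y^2-\lambda h$, with algebraic multiplicities,
$$\Psi(\lambda)=\sum_\beta\psi(\lambda,\beta)^2.$$
For bounded $\lambda$, the eigenvalues stay at bounded distance from those of $-\partial_y^2$, and $\psi=O(|\beta|^{-1/2})$ for large $\beta$. So $\Psi$ is holomorphic outside $[0,\infty)$, and the sum over the large eigenvalues is holomorphic near every point of $\mathbb C$.

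Let us show that $\Psi$ is entire. Near a point of $[0,\infty)$, each of the finitely many remaining eigenvalues is given by a branch $\beta(\lambda)$ which is analytic along the whole real line. Let $\lambda_*\in\R$ and $\beta(\lambda_*)=\beta_n(\lambda_*)$. Near $\lambda_*$, the function $F(\lambda,-\beta(\lambda))$ is a nonvanishing function times a product of factors $\alpha(\lambda)+\beta(\lambda)$, each with negative derivative. Its order at $\lambda_*$ is therefore $\#\{m:\lambda_{mn}=\lambda_*\}$. The same is true for $\tilde F(\lambda,-\beta(\lambda))$, because by assumption the only zero of the decreasing function $\tilde\alpha_m+\beta_n$ is $\lambda_{mn}$. So the quotient is holomorphic and positive along $\R$, and its logarithm continues $\psi(\lambda,\beta(\lambda))$ from the negative axis to a neighborhood of $\R$. Thus $\Psi$ is entire.

At $\lambda=0$ each of these quotients equals $1$. If $\beta(0)>0$, this holds because $F(0,\cdot)=\tilde F(0,\cdot)$. If $\beta(0)=0$, it holds because $F$ and $\tilde F$ have the same linear part at the origin, a nonzero multiple of $a\mu+\lambda\int_0^af\,dx$. Hence $\Psi=O(\lambda^2)$ at $0$.

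Next we estimate $\Psi$ at infinity. If $\Re L\ge\varkappa P$ for a positive operator $P$, then $\|P^{1/2}L^{-1}P^{1/2}\|\le\varkappa^{-1}$, so the trace norm of $L^{-1}$ is at most $\varkappa^{-1}\Tr P^{-1}$. Together with \eqref{eq:sector} and Weyl's inequality for eigenvalues and singular values, this gives
$$|\psi(\lambda,\beta)|\le C|\lambda|\varkappa^{-1}\bigl(|\beta|^{-1/2}+|\beta|^{-1}\bigr),\qquad\sum_\beta|\beta|^{-1}\le\varkappa^{-1}T(|\lambda|),\qquad T(\Lambda):=\sum_n\frac1{\beta_n(-\Lambda)}.$$
Here $T(\Lambda)$ decreases to $0$ as $\Lambda\to\infty$. Thus $|\Psi|\le C|\lambda|^2\varkappa^{-4}T(|\lambda|)$ for $|\lambda|\ge1$. The function $\log\varkappa$ depends only on $\arg\lambda$ and is integrable, so the mean of $\log^+|\Psi|$ over the circle of radius $R$ is $O(\log R)$. Hence $\Psi$ is a polynomial. It is $O(\lambda^2)$ at $0$ and $o(\lambda^2)$ as $\lambda\to-\infty$, so $\Psi\equiv0$.

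For $\lambda<0$ all terms of $\Psi$ are squares of real numbers, so they all vanish. The function $k\mapsto(\tilde F/F)(\lambda,-k^2)-1$ is holomorphic and bounded in a right half-plane, and vanishes at the points $\sqrt{\beta_n(\lambda)}\sim\pi n/b$. These points violate the Blaschke condition, so the function is zero. (This last step is familiar from the complex angular momentum method, see e.g. \cite{DKN}.) By analyticity, $F\equiv\tilde F$.
\end{proof}

\subsection{On the sphere, the characteristic functions determine the metric.}

\begin{thm}\label{thm:borg}
If two Liouville metrics on $S^2$ satisfy $a=\tilde a$, $F^N\equiv\tilde F^N$ and $F^D\equiv\tilde F^D$, then $\tilde f(x)\equiv f(x)$ or $\tilde f(x)\equiv f(a-x)$.
\end{thm}

For negative $\lambda$ the end points become wells. We will use one of them in the way the boundary point is used in Simon's proof of the local Borg--Marchenko theorem \cite{Simon}.

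\begin{proof}
For real $\lambda$, let $\gamma(\lambda)$ be the lowest eigenvalue of $-\partial_x^2-\lambda f$ with $u'(0)=u(a)=0$, and let $\gamma^*(\lambda)$ be the same for $f(a-x)$. Then $\min(\gamma,\gamma^*)$ is the lowest zero in $\mu$ of $u_1(a)u_2'(a)=1+F^NF^D$. So $\min(\gamma,\gamma^*)=\min(\tilde\gamma,\tilde\gamma^*)$. All four functions are real analytic. After reflecting $f$ or $\tilde f$ if necessary, we therefore have $\gamma\equiv\tilde\gamma$.

Suppose $f\ne\tilde f$. Let $[0,x_0]$ be the largest initial interval on which they agree, and choose $x_0<x_2<x_1<a$. The function $p=\sqrt f$ extends from $[0,a)$ to a smooth odd function with $p'(0)=1$. Put $S(x)=\int_0^xp$. We claim that for $\Re k\ge C$ there are a number $e(k)=k+O(1)$ and a solution $U(x,k)$ of
$$U''=(k^2f-e)U\ \text{ on }[0,x_1],\qquad U'(0)=0,$$
both holomorphic in $k$ and real for real $k$, such that uniformly in $x$
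\begin{equation}\label{eq:U}
U=e^{-kS}\bigl(U_0(x)+O(1/k)\bigr),\qquad U'=O(ke^{-kS}),
\end{equation}
where $U_0$ is smooth and positive.

For $W=-U'/U$ the equation is $W'=W^2-k^2f+e$. Define smooth odd functions $w_j$ and real numbers $e_j$ by
$$2pw_0=p'-1,\qquad 2pw_1=w_0'-w_0^2-e_0,\qquad 2pw_2=w_1'-2w_0w_1-e_1,$$
where $e_j$ is chosen so that the even function on the right vanishes at $0$. For $W_*=kp+w_0+w_1k^{-1}+w_2k^{-2}$ and $e_*=k+e_0+e_1k^{-1}$, the error $R=W_*^2-k^2f+e_*-W_*'$ is $O(k^{-2})$. Put $G=\exp(-2\int_0^xW_*)$. Then $W=W_*+\zeta$ and $e=e_*+d$ solve the equation, with $W(0)=0$, provided
$$d=-\frac{\int_0^{x_1}G\,(\zeta^2+R)}{\int_0^{x_1}G},\qquad\zeta(x)=-\int_x^{x_1}\frac{G(y)}{G(x)}\,(\zeta^2+R+d)(y)\,dy.$$
For $\Re k\ge1$ we have $|G(y)/G(x)|\le C$ when $y\ge x$. Moreover $\int_0^{x_1}G\sim\frac12\sqrt{\pi/k}$ as $|k|\to\infty$ in this half-plane, since $2S$ is the square of a smooth coordinate on $[0,x_1]$. So the right side maps the ball $\sup|\zeta|\le|k|^{-1}$ into a ball of radius $O(|k|^{-3/2})$, with Lipschitz constant $O(|k|^{-1/2})$. Iteration gives a holomorphic fixed point, and $U=\exp(-\int_0^xW)$ satisfies \eqref{eq:U}.

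Now let $k\to+\infty$ through real values. Let $L=-\partial_x^2+k^2f$ with $u'(0)=u(a)=0$, and take a cutoff $\chi$ equal to $1$ on $[0,x_2]$ and supported in $[0,x_1)$. Then $\|\chi U\|^2\ge ck^{-1/2}$ and
$$\langle(L-e)\chi U,\chi U\rangle=\int\chi'^2U^2=O(e^{-2kS(x_2)}),\qquad\|(L-e)\chi U\|^2=O(k^2e^{-2kS(x_2)}).$$
By the harmonic approximation \cite{DS}, the second eigenvalue $\gamma_2$ of $L$ is $3k+o(k)$. Temple's inequality \cite[Theorem XIII.5]{RS} says that a unit vector $u$ with $r=\langle Lu,u\rangle<\gamma_2$ satisfies $0\le r-\gamma\le\|(L-r)u\|^2/(\gamma_2-r)$. It gives $\gamma(-k^2)-e(k)=O(k^2e^{-2kS(x_2)})$.

The same holds for $\tilde f$. So $e-\tilde e=O(k^2e^{-kt_*})$, where $t_*=2\min\bigl(S(x_2),\tilde S(x_2)\bigr)$. Integrating $(U'\tilde U-U\tilde U')'=\bigl(k^2(f-\tilde f)-(e-\tilde e)\bigr)U\tilde U$, we obtain
\begin{equation}\label{eq:small}
\int_0^{x_1}(f-\tilde f)\,U\tilde U\,dx=O(e^{-kt_*}).
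\end{equation}

Take $\sigma=S+\tilde S$ as a new variable. Then $(f-\tilde f)\,dx=\eta\,d\sigma$ with $\eta=p-\tilde p$, and we extend $\eta$ by zero for $\sigma>\sigma(x_1)$. By \eqref{eq:U} and the Paley--Wiener theorem,
$$U\tilde U=e^{-k\sigma}\Bigl(U_0\tilde U_0+\int_0^\infty M(\sigma,t)e^{-kt}dt\Bigr),$$
where $e^{-Ct}M(\sigma,\cdot)$ is bounded in $L^2(0,\infty)$ uniformly in $\sigma$. So the integral \eqref{eq:small} is the Laplace transform of
$$Y(t)=(U_0\tilde U_0\eta)(t)+\int_0^t\eta(\sigma)M(\sigma,t-\sigma)\,d\sigma.$$
A function whose Laplace transform is $O(e^{-kt_*})$ as $k\to+\infty$ vanishes almost everywhere on $(0,t_*)$, see \cite[Appendix 2]{Simon}. Since $\eta=0$ up to $\sigma_0=2S(x_0)<t_*$, the equation $Y=0$ and the Cauchy--Schwarz inequality give
$$\int_{\sigma_0}^{\sigma_0+\varepsilon}|\eta|\le C\sqrt\varepsilon\int_{\sigma_0}^{\sigma_0+\varepsilon}|\eta|$$
for small $\varepsilon$. So $f=\tilde f$ somewhat beyond $x_0$, a contradiction.
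\end{proof}

\section{Proof of Theorems \ref{thm:sphere} and \ref{thm:torus}.}

\subsection{The sign of the spectral shift functions.}
Let $g,\tilde g$ have the same marked spectrum. We first observe that, for each boundary condition and for any normalization of the two metrics,
\begin{equation}\label{eq:sign}
(N_f-N_{\tilde f})(N_h-N_{\tilde h})\le0\quad\text{on }\R^2.
\end{equation}
Indeed, suppose both factors are positive at $(\lambda,\mu)$, and put $m=N_{\tilde f}$, $n=N_{\tilde h}$. Then $\alpha_m<\mu\le\tilde\alpha_m$ and $\beta_n<-\mu\le\tilde\beta_n$. So $\alpha_m+\beta_n<0\le\tilde\alpha_m+\tilde\beta_n$, which means $\lambda_{mn}<\lambda\le\tilde\lambda_{mn}$. This is impossible, and the case of two negative factors is symmetric. By \eqref{eq:weyl}, it follows that
\begin{equation}\label{eq:classical}
\Re(I-\tilde I)\,\Re(J-\tilde J)\le0\quad\text{on }\R.
\end{equation}

By \eqref{eq:limit}, the two curves $(\Re I,\Re J)$ coincide up to parameterization (compare the corresponding step for the length spectrum in \cite{HKLV}). That is, there is an increasing homeomorphism $\varphi:[-A,B]\to[-\tilde A,\tilde B]$ such that
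\begin{equation}\label{eq:phi}
\Re\tilde I\circ\varphi=\Re I,\qquad\Re\tilde J\circ\varphi=\Re J,
\end{equation}
and $\tau_{mn}\to\tau$ implies $\tilde\tau_{mn}\to\varphi(\tau)$ as $m+n\to\infty$.

\subsection{The actions agree to first order at one point.}\label{section:first}
Our goal here is to normalize the metrics so that $f,h,\tilde f,\tilde h\ge0$ and
\begin{equation}\label{eq:tangent}
I-\tilde I,\ J-\tilde J=O\bigl(|\tau|^2\log(1/|\tau|)\bigr)\quad\text{as }\tau\to0,\ \Im\tau\ge0.
\end{equation}

\emph{The torus.} The image of $(-\min f,\min h)$ under $\varphi$ meets $(-\min\tilde f,\min\tilde h)$. Otherwise, up to exchanging $x$ and $y$, we have $\varphi(-\min f)\ge\min\tilde h$. At $-\min f$ the right derivative of $I$ is infinite and that of $J$ is finite, so the curve $(\Re I,\Re J)$ has a horizontal right tangent. But at a point of $[\min\tilde h,\tilde B)$ the function $\tilde I$ is smooth and $\Re\tilde J$ decreases at least linearly. This contradicts \eqref{eq:phi}.

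Adding constants, we can therefore make all four functions positive and $\varphi(0)=0$. Near $0$ the actions are holomorphic, and so is $\varphi=\tilde I^{-1}\circ I$. Rescaling the coordinates of $\tilde g$, we make $\varphi'(0)=1$, and \eqref{eq:tangent} follows.

\emph{The sphere.} A surface isospectral to a round sphere is isometric to it \cite{BGM}, so we assume that the curvature of $g$ is not constant. This is essential, because the round sphere has a one-parameter family of Liouville coordinates, all with the same marked spectrum. By Theorem \ref{thm:flat}, at least one of $v-v(0)$ and $w-w(0)$ is not flat at $0$.

Let us show that $\varphi(0)=0$. Suppose that $\varphi(0)<0$; the other case is symmetric. Choose $\delta_1\in(0,\delta)$ with $\varphi(\delta_1)<0$. For $\tau^N_{mn}$ in a compact subinterval of $(0,\delta_1)$, we apply Theorem \ref{thm:BS}(B) to both metrics and obtain
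$$\lambda^N_{m+1,n}=\lambda^D_{mn}+O(k^{-\infty})=\lambda^N_{m,n+1}+O(k^{-\infty}).$$
Along a line $m+n=\mathrm{const}$, the number $\tau^N_{mn}$ crosses this subinterval in $O(k)$ steps, so $k$ changes only by $O(k^{-\infty})$. Compare \eqref{eq:sum} at two points of such a line and let $m+n\to\infty$. The leading term shows that $v$ is constant on $(0,\delta_1)$. The next term then shows that $w$ is constant there. So both are flat at $0$, a contradiction.

Thus $\varphi(0)=0$, $I(0)=\tilde I(0)$ and $J(0)=\tilde J(0)$. By \eqref{eq:log} and \eqref{eq:phi}, $\varphi\log|\varphi|\sim\tau\log|\tau|$, so $\varphi(\tau)\sim\tau$. We claim that
\begin{equation}\label{eq:phi2}
\varphi(\tau)=\tau+O(\tau^2).
\end{equation}
We have $\tilde v\circ\varphi=v$. Suppose first that $v=v(0)+c_*\tau^j+O(\tau^{j+1})$ with $c_*\ne0$. Since $\tilde v$ is smooth and $\varphi\sim\tau$, the function $\tilde v$ has the same expansion. So $\varphi^j=\tau^j+O(\tau^{j+1})$, which gives \eqref{eq:phi2}.

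Suppose now that $v-v(0)$, and hence $\tilde v-\tilde v(0)$, is flat. Fix a small $\tau_0\ne0$ and take labels with $\tau^N_{mn}\to\tau_0$. Subtract the first rules of Theorem \ref{thm:BS}(A) for the two metrics; they have the same $k$, $m$ and $\epsilon$. Using \eqref{eq:phi}, we get
$$32k^2\bigl(\tilde\tau^N_{mn}-\varphi(\tau^N_{mn})\bigr)\longrightarrow\frac{\tilde I_2\circ\varphi-I_2}{(\Re\tilde I)'\circ\varphi}(\tau_0).$$
Subtracting the rules \eqref{eq:sum} in the same way gives, for small $\tau\ne0$,
$$\tilde w\circ\varphi-w=(\tilde v'\circ\varphi)\,\frac{\tilde I_2\circ\varphi-I_2}{(\Re\tilde I)'\circ\varphi}.$$
Here the first factor is $O(\tau^\infty)$, the numerator grows at most like a power, and the denominator is bounded below. So $\tilde w\circ\varphi=w+O(\tau^\infty)$. Since $w-w(0)$ is not flat, the previous argument applies to $w$ and proves \eqref{eq:phi2}.

Substituting \eqref{eq:phi2} and \eqref{eq:log} into \eqref{eq:phi}, we get $p_I=\tilde p_I$ and $p_J=\tilde p_J$. This is \eqref{eq:tangent}.

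\subsection{Reconstruction from the marked spectrum.}
The function
$$X(\tau)=\tau^{-4}(I-\tilde I)(J-\tilde J)$$
is holomorphic in the upper half-plane and continuous up to $\R\setminus\{0\}$. It is $O(|\tau|^{-3})$ at infinity, and $O(\log^2|\tau|)$ at $0$ by \eqref{eq:tangent}. So $\int_\R X\,d\tau=0$. The factor $I-\tilde I$ is real for $\tau>0$, and $J-\tilde J$ is real for $\tau<0$. Hence \eqref{eq:classical} says that $\Re X\le0$ on $\R\setminus\{0\}$, and therefore $\Re X=0$ there. By reflection and removal of the singularity at $0$, the function $X$ is entire. It decays at infinity, so it is zero.

Thus $I\equiv\tilde I$ or $J\equiv\tilde J$. In either case $\varphi=\mathrm{id}$, and then \eqref{eq:phi} gives both identities. The expansion $I=\sum_j\binom{1/2}j\tau^{1/2-j}\int_0^af^jdx$ at infinity shows that $a=\tilde a$ and that $f$ and $\tilde f$ are equimeasurable. The same holds for $b$ and $h$.

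By \eqref{eq:sign} we have $E\le0$. So, by Theorem \ref{thm:trace}, the product \eqref{eq:sign} vanishes almost everywhere in $\lambda>0$. Suppose that $\mu_{mn}<\mu<\tilde\mu_{mn}$ for some $m,n,\mu$. At the point $(\lambda_{mn},\mu)$ we have $\alpha_m<\mu<\tilde\alpha_m$ and $\tilde\beta_n<-\mu<\beta_n$. These inequalities persist nearby and make the product negative on an open set, a contradiction. The case $\mu_{mn}>\tilde\mu_{mn}$ is symmetric. Hence
$$\mu_{mn}=\tilde\mu_{mn}\quad\text{for all }m,n.$$

By Theorem \ref{thm:joint}, the characteristic functions of $f$ and $\tilde f$ coincide, and so do those of $h$ and $\tilde h$. This is the first statement of Theorem \ref{thm:torus}. On the sphere, Theorem \ref{thm:borg} shows that the metrics differ at most by the isometries $x\mapsto a-x$ and $y\mapsto b-y$.

Finally, in a continuous isospectral family each $\lambda_{mn}$ is a continuous function of $t$ with values in a fixed discrete set. So the marked spectrum is constant. Theorem \ref{thm:sphere} is proved.

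\subsection{Deformations on the torus.}
Consider a continuous isospectral family on the torus. We fix the rescaling and the additive constant by requiring that $a$ and $\int_0^af_t\,dx$ do not depend on $t$; the family remains continuous. We have shown that the functions $f_t$ are then equimeasurable, and that for every complex $\lambda$ the spectrum of $-\partial_x^2-\lambda f_t$ does not depend on $t$. It remains to prove that $f_t$ is a translate of $f_0$, since the argument for $h_t$ is the same. We may assume that $f_0$ is not constant. A value $c$ is regular if and only if $\{|f_t-c|<\varepsilon\}$ has measure $O(\varepsilon)$, so all $f_t$ have the same critical values.

Let $V_t=\pm f_t$, and let $c<c'<c''$ lie in one interval of regular values inside the range of $V_t$. Follow a component $W_t$ of $\{V_t<c''\}$ continuously in $t$, and let $H_t=-\hbar^2\partial_x^2+V_t$ on $W_t$ with the Dirichlet condition. By the Agmon estimate, the eigenvalues of $H_t$ below $c'$ lie within $O(\hbar^\infty)$ of the spectrum on the whole circle, uniformly in $t$. The latter does not depend on $t$ and has $O(1/\hbar)$ points below $c''$. So, in this range, the components of its $O(\hbar^\infty)$-neighborhood have length $O(\hbar^\infty)$. The eigenvalues of $H_t$ are continuous in $t$, and we conclude that $\Tr\chi(H_t)=\Tr\chi(H_0)+O(\hbar^\infty)$ for all $\chi\in C_0^\infty(-\infty,c')$.

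Now we argue as in \cite{CdV2} and \cite[\S\S3, 4]{GW}. We have
$$2\pi\hbar\Tr\chi(H_t)=\iint_{W_t\times\R}\Bigl(\chi(\xi^2+V_t)+\frac{\hbar^2}{12}\,V_t'^2\,\chi'''(\xi^2+V_t)\Bigr)dx\,d\xi+O(\hbar^4).$$
By Abel inversion, the images under $V_t|_{W_t}$ of the measures $dx$ and $V_t'^2dx$ do not depend on $t$ below $c'$. Therefore the interval $(x_-,x_+)=W_t\cap\{V_t<c\}$ has constant length, and the two densities $|V_t'(x_-)|^{\mp1}+|V_t'(x_+)|^{\mp1}$ are constant. By continuity, both numbers $V_t'(x_\pm)$ are constant. Using both signs of $V_t$, we see that each regular level moves rigidly:
$$f_t^{-1}(c)=f_0^{-1}(c)+\sigma(c,t),\qquad\sigma(c,0)=0,\qquad\partial_c\sigma=0,$$
where $\sigma$ is continuous in $t$.

For regular values $c<c'$, there is an interval on which $f_t$ passes from $c$ to $c'$ and stays between these values. Its length changes by $\sigma(c',t)-\sigma(c,t)$, so this difference is bounded in modulus by the measure of $\{c<f_0<c'\}$. Hence, at a critical value $c_0\in(\min f_0,\max f_0)$, the limits $\sigma_\pm(t)=\sigma(c_0\pm0,t)$ exist uniformly in $t$. The sets $\{f_t>c_0\}$ and $\{f_t<c_0\}$ are obtained from the initial ones by the translations $\sigma_+(t)$ and $\sigma_-(t)$.

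Suppose that $\sigma_+-\sigma_-$ is not identically zero, so that its values fill an interval. At an interior value the two sets are at positive distance, because they remain disjoint under small relative shifts. So the interior $\Omega_t$ of $\{f_t=c_0\}$ has a component with one end in the closure of each set. As the shift varies, the length of this component takes uncountably many values.

This is impossible. Indeed, for imaginary $\lambda$ the operators $(1-\partial_x^2-\lambda(f_t-c_0))^{-1}$ are uniformly bounded from $L^2$ to $H^1$. As $\lambda\to i\infty$, every weak limit $u$ of the corresponding solutions satisfies $(f_t-c_0)u=0$. So it belongs to $H^1_0(\Omega_t)$ and solves the equation without potential on $\Omega_t$. Since $H^1\subset L^2$ is compact, the operators converge in norm to the Dirichlet resolvent of $\Omega_t$. Their spectra do not depend on $t$, so neither does the Dirichlet spectrum of $\Omega_t$. Hence the lengths of the components of $\Omega_t$ lie in a fixed countable set.

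Thus $\sigma(\cdot,t)$ extends continuously to $(\min f_0,\max f_0)$. It is locally constant outside a closed countable set, so it takes countably many values and is constant. Therefore $f_t$ is a translate of $f_0$. Theorem \ref{thm:torus} is proved.

\section{Open problems}

\subsection{Forgetting the quantum numbers.}
The marking is automatic for deformations, but for two isolated metrics it is an assumption, and \eqref{eq:sign} depends on it. We do not know the answers to the following questions.

\vspace{1ex}
{\it Are two Liouville metrics on $S^2$ with the same unmarked spectrum isometric? Must an isospectral deformation of a Liouville metric consist of Liouville metrics?}
\vspace{1ex}

We also expect that the assumption on the critical values in Theorem \ref{thm:torus} can be dropped. It was used only in the last paragraph of the proof.

\subsection{Higher dimensions.}
For strictly nonproportional projectively equivalent Riemannian metrics in dimension $n$, the commuting operators of \cite{MT,Ma} lead to $n$ separated equations with $n$ spectral parameters.

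\vspace{1ex}
{\it Does Theorem \ref{thm:sphere} hold for such metrics on $S^n$, for example for the ellipsoids?}
\vspace{1ex}

The first thing to find is a replacement for \eqref{eq:sign}: for $n\ge3$, equality of the marked spectra no longer forces the product of the $n$ spectral shift functions to have a sign by the argument above.

\begin{thebibliography}{99}

\bibitem{BGM} M. Berger, P. Gauduchon, E. Mazet, \emph{Le spectre d'une vari\'et\'e riemannienne}, Lecture Notes in Math. 194, Springer, 1971.

\bibitem{BMF} A. V. Bolsinov, V. S. Matveev, A. T. Fomenko, \emph{Two-dimensional Riemannian metrics with integrable geodesic flows. Local and global geometry}, Sb. Math. 189 (1998), 1441--1466.

\bibitem{BH} J. Br\"uning, E. Heintze, \emph{Spektrale Starrheit gewisser Drehfl\"achen}, Math. Ann. 269 (1984), 95--101.

\bibitem{CdV1} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld rules to all orders}, Ann. Henri Poincar\'e 6 (2005), 925--936.

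\bibitem{CdV2} Y. Colin de Verdi\`ere, \emph{A semi-classical inverse problem II: reconstruction of the potential}, arXiv:0802.1643.

\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{The anisotropic Calder\'on problem on 3-dimensional conformally St\"ackel manifolds}, arXiv:1909.01669.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{GH} V. Guillemin, H. Hezari, \emph{A Fulling--Kuchment theorem for the 1D harmonic oscillator}, Inverse Problems 28 (2012), 045009.

\bibitem{GW} V. Guillemin, Z. Wang, \emph{Semiclassical spectral invariants for Schr\"odinger operators}, arXiv:0905.0919.

\bibitem{HKLV} J. Henheik, V. Kaloshin, Y. Li, A. Vig, \emph{Spectral rigidity of two-dimensional Liouville tori}, arXiv:2511.10398.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

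\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Kiy} K. Kiyohara, \emph{Compact Liouville surfaces}, J. Math. Soc. Japan 43 (1991), 555--591.

\bibitem{Kol} V. N. Kolokoltsov, \emph{Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities}, Math. USSR-Izv. 21 (1983), 291--306.

\bibitem{Ma} V. S. Matveev, \emph{Quantum integrability for the Beltrami-Laplace operators of projectively equivalent metrics of arbitrary signatures}, arXiv preprint, 2019.

\bibitem{MT1998} V. S. Matveev, P. J. Topalov, \emph{Trajectory equivalence and corresponding integrals}, Regul. Chaotic Dyn. 3 (1998), no. 2, 30--45.

\bibitem{MT} V. S. Matveev, P. J. Topalov, \emph{Quantum integrability of Beltrami-Laplace operator as geodesic equivalence}, Math. Z. 238 (2001), 833--866.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

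\bibitem{PT} G. Popov, P. Topalov, \emph{Invariants of isospectral deformations and spectral rigidity}, arXiv:0906.0449.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics IV}, Academic Press, 1978.

\bibitem{Simon} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{Z} S. Zelditch, \emph{The inverse spectral problem for surfaces of revolution}, J. Differential Geom. 49 (1998), 207--264.

\end{thebibliography}

\end{document}
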